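\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\autA}{\mathcal{A}}
\newcommand{\autB}{\mathcal{B}}
\newcommand{\autC}{\mathcal{C}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\Lhit}{L_{\mathrm{hit}}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\rt}{{\vdash}}
\newcommand{\lt}[1]{\mathsf{#1}}
\newcommand{\problemdef}[3]{%
\begin{center}
\begin{tabular}{rp{11cm}}\toprule
\textbf{Problem}:& #1\\
\textbf{Input}:& #2\\
\textbf{Question}:& #3\\\bottomrule
\end{tabular}
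\end{center}}

\title{Synchronous Teams of Runs:\\ Deterministic Separability of Register Automata Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two register automata are deterministically separable if some deterministic register automaton accepts every word of the first and no word of the second. This property is known to be decidable when the number of registers of the separator is prescribed. The unrestricted problem has been open.

We prove that it is undecidable, and in fact $\Sigma^0_1$-complete. This holds for automata that compare data only for equality and never guess data. It holds even if both automata are unambiguous, the first has three registers, and the second is a fixed automaton with one register. Further, the problem stays undecidable if the separator may use a dense order on the data or unbounded memory for information other than data.

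The proof has a parallel in synchronous team semantics for temporal logics. A single run of our automaton checks one step of a computation. A separator, however, can only be defeated by a team of runs that together check the whole computation.
\end{abstract}

\section{Introduction}

Many requirements on software speak about values from an unbounded domain, such as process identifiers, session keys, or memory addresses. A typical error is described by the sentence ``some session key is issued twice''. To detect errors while a system is running, one would like a deterministic monitor that stores only a bounded number of values. The natural automaton for the error above is not of this kind: it picks one key nondeterministically and waits for it to reappear. Indeed, no deterministic monitor with bounded memory detects exactly this error.

It is therefore reasonable to ask for less. Suppose that we are given the behaviours that must be reported and the behaviours that must not be reported. A monitor is acceptable if it is right on these two sets, whatever it does elsewhere. We show that the existence of such a monitor cannot be decided.

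\paragraph*{Register Automata and Separability}
Register automata~\cite{KF94} are finite automata that store input values in finitely many registers and compare them with later input values. They are a standard model for languages over infinite alphabets and are used in runtime verification~\cite{GDPT13}. Their emptiness problem is decidable~\cite{KF94}, while universality is not~\cite{NSV04}. Deterministic register automata are strictly weaker, but they are closed under complement.

The \emph{deterministic membership problem} asks whether a given automaton is equivalent to a deterministic one. It is undecidable in all but one restricted case~\cite{CLP22}. The \emph{deterministic separability problem} asks whether, for given automata $\autA$ and $\autB$, there is a deterministic automaton $\autC$ with $L(\autA)\subseteq L(\autC)$ and $L(\autC)\cap L(\autB)=\emptyset$. Lower bounds for membership do not carry over, since membership amounts to separating a language from its complement, and the complement need not be accepted by a register automaton. In fact, separability is decidable once the number of registers of $\autC$ is prescribed~\cite{Pio22}. Without such a bound, the problem is recorded as open by Lasota, Lehaut, Parreaux, and Pi\'orkowski~\cite[Section~7]{LLPP26}.

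\paragraph*{Team Semantics}
Krebs, Meier, Virtema, and Zimmermann~\cite{KMVZ24} evaluate temporal formulae over a set of executions, called a \emph{team}, whose members advance under a common clock. A team can be split, so that different members take care of different parts of a formula. Their motivating property is bounded termination, which states that a single bound limits the length of all executions. In their PSPACE-hardness proof for path checking, they obtain a universal quantifier from repetition: periodic traces are replayed, the same split is evaluated at two instants, and a different trace enters the subformula each time.

Our proof uses repetition in a similar way, for the runs of a nondeterministic automaton on a common input. Our words replay one pattern many times. Each replay produces a new run, while the runs produced by earlier replays stay outside and observe it. We borrow the team terminology, but no theorem of~\cite{KMVZ24} is needed.

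\paragraph*{Our Contribution}
We prove that deterministic separability of register automata is $\Sigma^0_1$-complete (Theorem~\ref{thm:main}). Figure~\ref{fig:overview} places this result among the known ones. The reduction starts from bounded termination for a class of transition systems. From a system whose longest computation has length $\ell$, we construct two disjoint languages. If $\ell$ is finite, then they can be separated with $3\ell+3$ registers, and every separator needs at least $\ell/2$ registers. If $\ell$ is infinite, then there is no separator.

The difficulty is that both inputs are existential. An accepting run follows only a few values, so neither automaton can check that a word encodes a computation. We let the limited memory of the separator supply the missing universal quantifier.

Our words contain many tests, each consisting of a list of values and a query. The second language requires every query to occur in its list. A run for the first language has to pass a series of tests in which the query is a value that the run has stored and that is absent from the list. The separator notices such a test if it has stored that value as well. Hence, to get past a test unnoticed, a word must supply many runs that store different values. These runs can only be produced one after another, so the older ones are present while the younger ones are being produced. Each older run uses this time to check one step of a computation. Nesting the construction yields a team that checks all steps.

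\begin{figure}[t]
\centering
\small
\begin{tabular}{lll}\toprule
Problem & Number of registers prescribed & Not prescribed\\\midrule
Membership, one register & decidable \cite{CLP22} & undecidable \cite{CLP22}\\
Membership, general & undecidable \cite{CLP22} & undecidable \cite{CLP22}\\\midrule
Separability, general & decidable \cite{Pio22} & $\Sigma^0_1$-complete (Thm.~\ref{thm:main})\\
Separability, unambiguous & decidable \cite{Pio22} & $\Sigma^0_1$-complete (Thm.~\ref{thm:main})\\\bottomrule
\end{tabular}
\caption{Deterministic membership and separability for register automata with equality tests and without guessing. The rows restrict the input. The columns refer to the number of registers of the deterministic automaton that is sought.}\label{fig:overview}
\end{figure}

\paragraph*{Prior Work}
Clemente, Lasota, and Pi\'orkowski~\cite{CLP20} introduced deterministic separability in the setting of timed automata. They solved the version with a prescribed number of clocks by a reduction to synthesis games and raised the question of the unrestricted version. Pi\'orkowski~\cite{Pio22} developed the corresponding theory for register automata. The synthesis problems become undecidable when the resources of the controller are not bounded~\cite{CLP20,LLPP26}. This does not settle separability, as the known reduction goes from separability to synthesis.

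\paragraph*{Related Work on Register Automata}
Klin, Lasota, and Toru\'nczyk~\cite{KLT21} proved that a language is deterministic if both it and its complement are accepted by register automata without guessing. Thus, complementary inputs are always separable. For unambiguous register automata, containment and equivalence are decidable~\cite{MQ19,BKM21}, so our lower bound holds in a class where these problems are tame. The argument that a value outside the registers can be renamed, which we use in Lemma~\ref{lem:forget}, is standard; see~\cite{KF94,BLP10}.

\section{Preliminaries}\label{sec:prelims}

We fix a countably infinite set $\D$ of \emph{data}. A \emph{data word} over a finite alphabet $\Sigma$ is a finite word over $\Sigma\times\D$. Thus, every position carries a letter and a datum.

\paragraph*{Register Automata}
A \emph{register automaton} with $k$ registers has a finite set of states, among them initial and final ones, and a finite set of transitions. A \emph{configuration} consists of a state and a vector in $(\D\cup\{\bot\})^k$, where $\bot$ marks an empty register. It is initial if its state is initial and all registers are empty.

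A transition consists of a source state, a letter, a guard, an update, and a target state. The guard is a Boolean combination of equalities between the registers, $\bot$, and the datum being read. The update simultaneously assigns to each register the old content of some register, the datum being read, or $\bot$. In particular, our automata never guess data. A run is accepting if it leads from an initial configuration to a final state, and $L(\autA)$ is the set of data words on which $\autA$ has an accepting run.

An automaton is \emph{unambiguous} if it has at most one accepting run on every word. It is \emph{deterministic} if it has one initial state and every configuration has exactly one successor for each element of $\Sigma\times\D$. We then write $\gamma\cdot w$ for the configuration reached from $\gamma$ by reading $w$. Permutations $\pi$ of $\D$ act on words and configurations by renaming data, and we have
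\begin{equation}\label{eq:equivariance}
\pi(\gamma\cdot w)=\pi(\gamma)\cdot\pi(w).
\end{equation}
Register automata are effectively closed under intersection, and their emptiness problem is decidable~\cite{KF94}. A deterministic automaton is complemented by exchanging final and non-final states.

We say that $\autC$ \emph{separates} $L$ from $L'$ if $L\subseteq L(\autC)$ and $L(\autC)\cap L'=\emptyset$.

\problemdef{$\SEP$ --- Deterministic separability of register automata.}{Register automata $\autA$ and $\autB$.}{Is there a deterministic register automaton that separates $L(\autA)$ from $L(\autB)$?}

\paragraph*{Bounded Termination}
A \emph{system} is a pair $\sys=(I,R)$ of regular languages $I\subseteq\{0,1\}^+$ and $R\subseteq(\{0,1\}\times\{0,1\})^+$, given by deterministic finite automata. We regard $R$ as a relation between words of equal length. A \emph{computation} of length $n\geq1$ is a sequence $c_1,\dots,c_n$ of words such that $c_1\in I$ and $(c_h,c_{h+1})\in R$ for $1\leq h<n$. Let $\ell(\sys)\in\mathbb{N}\cup\{\infty\}$ be the supremum of the lengths of all computations. The following fact is folklore.

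\begin{proposition}\label{prop:systems}
From a deterministic Turing machine $M$, one can compute a system $\sys$ such that $\ell(\sys)$ is the number of configurations in the run of $M$ on the empty input, counted with repetitions. In particular, $\ell(\sys)<\infty$ if and only if $M$ halts.
\end{proposition}
\begin{proof}
We may take $M$ to have one tape, which is infinite to the right. Write a configuration that fits into $w$ cells as a word of length $w$. Let $I$ contain the initial configuration on a blank tape, for every $w\geq1$, and let $R$ contain the steps that stay within the available cells. Both languages are regular, and they remain so when letters are replaced by binary blocks of a common length. Every computation represents a finite prefix of the run of $M$, and every such prefix is represented once $w$ is large enough.
\end{proof}

\section{Teams of Runs}\label{sec:teams}

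Fix a system $\sys=(I,R)$. We now define the two languages of the reduction. Their alphabet does not depend on $\sys$ and is
\[
\Sigma=\{\lt{row},0,1,\lt{list},\lt{start},\lt{ask},\lt{ticket}\}.
\]

\paragraph*{Stages}
A \emph{stage} is a data word whose sequence of letters belongs to
\[
\bigl(\lt{row}\,(0+1)^*\bigr)^+\;\lt{list}^*\;(\lt{start}+\lt{ask})\;\lt{ticket}.
\]
A data word is \emph{well-formed} if it is a non-empty concatenation of stages. Its factorisation into stages is then unique. A stage $s$ has four parts.
\begin{itemize}
\item Its \emph{table} is the initial sequence of rows. A row with $m$ bit positions determines a sequence of \emph{names} $z_0,z_1,\dots,z_m$. Here $z_0=\rt$ is a special symbol outside $\D$, and $z_h$ is the datum at the $h$-th bit position. The datum at the letter $\lt{row}$ is ignored. The sequence of names of the first row is the \emph{path} of $s$, and its number of bit positions is the \emph{level} of $s$.
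\item Its \emph{list} consists of the positions with the letter $\lt{list}$.
\item Its \emph{query} $q(s)$ is the datum at the penultimate position. We call $s$ a \emph{starting} stage if the letter at this position is $\lt{start}$.
\item Its \emph{ticket} $t(s)$ is the datum at the last position.
\end{itemize}
The stage is a \emph{hit} if $q(s)$ occurs in its list, and a \emph{miss} otherwise. The first of our two languages is
\[
\Lhit=\{\,w\mid w\text{ is well-formed and every stage of $w$ is a hit}\,\}.
\]

If a datum $z$ occurs exactly once as a name in each row of $s$, then the bits at these occurrences, read from the first row to the last, form a word $\col_s(z)\in\{0,1\}^+$.

\begin{definition}\label{def:respects}
Let $x\in\D\cup\{\rt\}$ and $x'\in\D$. A stage $s$ \emph{respects} $(x,x')$ if the following hold.
\begin{enumerate}
\item In every row of $s$, each of the names $x$ and $x'$ occurs exactly once, and $x'$ directly follows~$x$.
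\item If $x=\rt$, then $\col_s(x')\in I$. Otherwise, $(\col_s(x),\col_s(x'))\in R$.
\end{enumerate}
\end{definition}

Respecting one pair is a local condition. A chain of pairs that begins at $\rt$ certifies a whole computation.

\begin{lemma}\label{lem:chain}
Let $x_0=\rt$, and let $s$ be a stage with path $z_0,\dots,z_m$ that respects $(x_{h-1},x_h)$ for all $1\leq h\leq i$. Then $i\leq m$ and $i\leq\ell(\sys)$. Moreover, for $0\leq h\leq i$, the name $x_h$ occurs in the path at position $h$ and nowhere else.
\end{lemma}
\begin{proof}
The name $\rt$ occurs only at position $0$. The claim on positions follows by induction on $h$ from the first condition of Definition~\ref{def:respects}, and it implies $i\leq m$. If $i\geq1$, then the second condition makes $\col_s(x_1),\dots,\col_s(x_i)$ a computation.
\end{proof}

\paragraph*{Agents and Teams}
An \emph{agent} is a triple $(x,x',y)\in(\D\cup\{\rt\})\times\D\times\D$. We call $x$ its \emph{name} and $y$ its \emph{ticket}. An agent describes the registers of one run between two stages. A \emph{team} is a set of agents. All members of a team read the same stage at the same time.

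\begin{definition}\label{def:team}
Let $s$ be a stage with path $z_0,\dots,z_m$, and let $T$ be a team.
\begin{itemize}
\item An agent $(x,x',y)$ \emph{waits} at $s$ if $s$ respects $(x,x')$ and $t(s)\neq y$.
\item An agent $(x,x',y)$ \emph{passes} $s$ if $s$ is a non-starting miss, $x=z_m$, and $y=q(s)$.
\item The stage $s$ is a \emph{source} if it is a starting miss and $q(s)\in\{z_1,\dots,z_m\}$.
\item The stage $s$ \emph{fires} on $T$ if it is a source or some agent of $T$ passes it.
\item If $m\geq1$, then the \emph{agent of $s$} is $(z_{m-1},z_m,t(s))$.
\end{itemize}
The \emph{successor team} $T[s]$ consists of the agents of $T$ that wait at $s$ and, if $m\geq 1$ and $s$ fires on $T$, the agent of $s$.
\end{definition}

For a well-formed word $s_1\cdots s_n$, put $T_0=\emptyset$ and $T_i=T_{i-1}[s_i]$. We say that $s_i$ \emph{fires} in this word if it fires on $T_{i-1}$. Our other language is
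\[
L_\sys=\{\,w\mid w\text{ is well-formed, and its last stage has level $0$ and fires}\,\}.
\]
A stage that fires is a miss. Hence, $L_\sys$ and $\Lhit$ are disjoint.

\begin{example}
Let $c_1,c_2$ be a computation and let $x_1\neq x_2$ be data. Consider three stages of levels $2$, $1$, and $0$, with empty lists. In the stage of level $m$, every row has the names $\rt,x_1,\dots,x_m$, and the column of $x_h$ is $c_h$. If the first stage is a starting stage with query $x_1$ and ticket $y$, then it fires and creates the agent $(x_1,x_2,y)$. If the second stage is non-starting with query $y$ and ticket $y'$, then this agent passes it, which creates $(\rt,x_1,y')$. If the third stage is non-starting with query $y'$, then the word belongs to $L_\sys$.

No agent ever waits in this word, so the columns are never inspected. They matter only in words where several agents are present together.
\end{example}

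\begin{lemma}\label{lem:automata}
\hfill
\begin{enumerate}
\item $\Lhit$ is accepted by an unambiguous automaton with one register.
\item From $\sys$, one can compute an unambiguous automaton with three registers that accepts $L_\sys$.
\end{enumerate}
\end{lemma}
\begin{proof}
Well-formedness depends only on the letters, so both automata check it deterministically in their states.

(1) In every stage, the automaton chooses a position of the list and stores its datum. It checks that this datum does not occur later in the list and that it equals the query. Exactly one choice succeeds in a hit, and none succeeds in a miss.

(2) A \emph{witness} for $s_1\cdots s_n$ is a sequence of indices $i_1<\dots<i_r=n$ with the following properties. The stage $s_{i_1}$ is a source and $s_n$ has level $0$. For every $h<r$, the stage $s_{i_h}$ has positive level, and its agent waits at all stages strictly between $s_{i_h}$ and $s_{i_{h+1}}$ and passes $s_{i_{h+1}}$. By unfolding Definition~\ref{def:team}, a well-formed word belongs to $L_\sys$ if and only if it has a witness.

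A word has at most one witness, as we can reconstruct it from its end. If $s_{i_h}$ is a starting stage, then no agent passes it, so $h=1$. Otherwise it is not a source, so $h>1$. In this case, $s_{i_{h-1}}$ has the ticket $q(s_{i_h})$, and no stage strictly between the two has this ticket, by the definition of waiting. This determines $i_{h-1}$.

The automaton chooses a witness while reading the word and verifies it. It idles until $s_{i_1}$. Afterwards, it keeps the current agent in three registers $X,X',Y$, where $X=\bot$ stands for the name $\rt$. It uses the following routines.

\emph{Source.} The automaton chooses a bit position of the first row, stores its datum in $Y$, and checks that this datum does not occur later in that row. Meanwhile, it shifts the names of the first row through $X'$ and $X$, so that these registers end up holding $z_m$ and $z_{m-1}$.

\emph{Waiting.} The automaton compares the names in every row with $X$ and $X'$ to check the first condition of Definition~\ref{def:respects}. For the second condition, it simulates the finite automaton for $I$ or $R$, to which every row contributes one bit or one pair of bits. Finally, it checks that the ticket differs from $Y$. This routine is deterministic and leaves the registers unchanged.

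\emph{Passing.} If the level is $0$, then the automaton checks that $X=\bot$ and that the stage is the last one. Otherwise, the old content of $X'$ is no longer needed, and the automaton uses $X'$ to hold the most recent name of the first row. It chooses the last bit position of this row, checks that the datum there equals $X$, and exchanges $X$ and $X'$. Then $X$ and $X'$ hold $z_{m-1}$ and $z_m$.

At a source and when passing, the automaton further checks that the query carries the appropriate letter, that $Y$ differs from all data in the list, and that $Y$ equals the query. It then stores the ticket in $Y$. It accepts after passing a stage of level $0$ at the end of the word.

Once the witness is fixed, each remaining choice succeeds in exactly one way. Hence, the automaton accepts $L_\sys$ and is unambiguous.
\end{proof}

\section{Complexity Results for Separability}\label{sec:results}

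We show that the number of registers needed to separate $L_\sys$ from $\Lhit$ is proportional to $\ell(\sys)$. We begin with the lower bound, which also shows the intended use of the stages.

\subsection{Defeating a Separator}

A deterministic automaton cannot tell for many data at once whether they occurred in a list.

\begin{lemma}\label{lem:forget}
Let $\gamma$ be a configuration of a deterministic automaton with $k$ registers, and let $Y\subseteq\D$ have $2k+1$ elements. There are $y\in Y$ and words $a,b\in(\{\lt{list}\}\times\D)^*$ such that $y$ occurs in $a$, does not occur in $b$, and $\gamma\cdot a=\gamma\cdot b$.
\end{lemma}
\begin{proof}
Let $a$ enumerate $Y$ and let $\gamma'=\gamma\cdot a$. The configurations $\gamma$ and $\gamma'$ together contain at most $2k$ data, so some $y\in Y$ occurs in neither. Let $\pi$ be a permutation of $\D$ that moves $y$, but fixes all data of $\gamma$ and $\gamma'$ and all other elements of $Y$. For instance, exchange $y$ with a fresh datum. Then $y$ does not occur in $b=\pi(a)$. By~\eqref{eq:equivariance}, we have
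$\gamma\cdot b=\pi(\gamma)\cdot\pi(a)=\pi(\gamma')=\gamma'$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\ell(\sys)\geq 2k+1$, then no deterministic automaton with $k$ registers separates $L_\sys$ from $\Lhit$.
\end{lemma}
\begin{proof}
Let $\autC$ be a deterministic automaton with $k$ registers. Put $d=2k+1$ and fix a computation $c_1,\dots,c_d$. Choose pairwise disjoint sets $Y_0,\dots,Y_d\subseteq\D$ with $d$ elements each. Write $Y_d=\{x_1,\dots,x_d\}$ and $x_0=\rt$.

For $0\leq j\leq d$, fix a table $\tau_j$ with $|c_1|$ rows, in which every row has the names $x_0,\dots,x_j$ and the column of $x_h$ is $c_h$ for $1\leq h\leq j$. A stage of level $j$ is \emph{standard} if its table is $\tau_j$, it is a starting stage exactly if $j=d$, and its ticket belongs to $Y_{j-1}$ in case $j\geq1$. Its list and its query are arbitrary. Note that a standard stage of level $j$ respects $(x_{h-1},x_h)$ for all $1\leq h\leq j$.

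We prove the following claim by downward induction on $j$. Let $0\leq j\leq d$, let $\gamma$ be a configuration of $\autC$, and let $t$ be a datum, with $t\in Y_{j-1}$ if $j\geq1$. Then there are non-empty concatenations $u$ and $v$ of standard stages such that
\begin{enumerate}
\item[(a)] in both $u$ and $v$, the last stage has level $j$ and ticket $t$, and all other stages have a level greater than $j$,
\item[(b)] every stage of $u$ is a hit,
\item[(c)] the last stage of $v$ fires, no matter which stages precede $v$, and
\item[(d)] $\gamma\cdot u=\gamma\cdot v$.
\end{enumerate}

\paragraph*{Induction Basis.}
Let $j=d$. Apply Lemma~\ref{lem:forget} to $\gamma\cdot\tau_d$ and $Y_d$ to obtain $y$, $a$, and $b$. Define
\[
u=\tau_d\;a\;(\lt{start},y)\,(\lt{ticket},t),\qquad
v=\tau_d\;b\;(\lt{start},y)\,(\lt{ticket},t).
\]
The stage $u$ is a hit. The stage $v$ is a starting miss whose query is one of $x_1,\dots,x_d$, so it is a source. Conditions (a) and (d) are immediate.

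\paragraph*{Induction Step.}
Let $j<d$ and write $Y_j=\{y_1,\dots,y_d\}$. Put $\gamma_0=\gamma$. For $h=1,\dots,d$, apply the induction hypothesis for $j+1$ to the configuration $\gamma_{h-1}$ and the ticket $y_h$. This gives words $u_h$ and $v_h$, and we put
\[
\gamma_h=\gamma_{h-1}\cdot u_h=\gamma_{h-1}\cdot v_h.
\]
Next, apply Lemma~\ref{lem:forget} to $\gamma_d\cdot\tau_j$ and $Y_j$. We obtain an element $y_g$ of $Y_j$ and lists $a$ and $b$. Define
\begin{align*}
u&=u_1\cdots u_{g-1}\;u_g\;u_{g+1}\cdots u_d\;\;\tau_j\;a\;(\lt{ask},y_g)\,(\lt{ticket},t),\\
v&=u_1\cdots u_{g-1}\;v_g\;u_{g+1}\cdots u_d\;\;\tau_j\;b\;(\lt{ask},y_g)\,(\lt{ticket},t).
\end{align*}
Conditions (a) and (b) hold by construction. On both words, $\autC$ is in configuration $\gamma_d$ before the last stage, and the choice of $a$ and $b$ yields (d).

For (c), the last stage of $v_g$ fires by the induction hypothesis. It has level $j+1$, so it adds the agent $(x_j,x_{j+1},y_g)$ to the team. Every stage of $u_{g+1}\cdots u_d$ is standard and has level at least $j+1$, so it respects $(x_j,x_{j+1})$. Its ticket is either some $y_h$ with $h>g$ or an element of some $Y_{j'}$ with $j'>j$, and hence differs from $y_g$. Consequently, the agent waits at all these stages. The last stage of $v$ is a non-starting miss, its path ends in $x_j$, and its query is $y_g$. Thus, the agent passes it. This proves the claim.

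Now take $j=0$ and let $\gamma$ be the initial configuration. Then $u\in\Lhit$ and $v\in L_\sys$, but $\autC$ accepts both words or neither.
\end{proof}

\subsection{Constructing a Separator}

For the upper bound, we have to handle all well-formed words, including those in which tables are arbitrary and teams are large. The separator therefore does not try to store the team. It follows one chain of agents that begins at $\rt$ and ignores all other agents. Lemma~\ref{lem:chain} bounds the length of this chain.

\begin{lemma}\label{lem:upper}
If $\ell=\ell(\sys)$ is finite, then a deterministic automaton with $3\ell+3$ registers separates $L_\sys$ from $\Lhit$.
\end{lemma}
\begin{proof}
The automaton $\autC$ maintains a stack $(x_1,y_1),\dots,(x_j,y_j)$ of pairs of data, which is initially empty. We put $x_0=\rt$. On a stage $s$ with path $z_0,\dots,z_m$, it does the following.
\begin{enumerate}
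\item It raises an \emph{alarm} if $s$ is a miss and $q(s)\in\{x_1,y_1,\dots,x_j,y_j\}$.
\item It determines the largest $i\leq j$ such that $s$ respects $(x_{h-1},x_h)$ for all $1\leq h\leq i$, and it keeps only the first $i$ entries of the stack.
\item If $m=i+1$, it pushes $(z_m,t(s))$.
\end{enumerate}
It accepts if the input is well-formed and an alarm has been raised.

\paragraph*{Implementation.}
By Lemma~\ref{lem:chain}, we always have $i\leq\ell$. So the stack has at most $\ell+1$ entries and fits into $2\ell+2$ registers. It remains unchanged until the last position of a stage. While reading the table, $\autC$ tests in parallel which of the pairs $(x_{h-1},x_h)$ are respected, as in the waiting routine of Lemma~\ref{lem:automata}. It also copies those of $z_1,\dots,z_{\ell+1}$ that exist into $\ell+1$ further registers, and it records $\min(m,\ell+2)$ in its state. While reading the list, it records which data of the stack occur there. This information suffices to carry out all three steps deterministically.

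An alarm is raised only at a miss, so $\autC$ accepts no word of $\Lhit$. It remains to show that every word of $L_\sys$ causes an alarm.

\paragraph*{Invariant.}
We claim that, until an alarm is raised, the stack and the current team $T$ satisfy the following conditions between any two stages.
\begin{enumerate}
\item[(I1)] For $1\leq h\leq j$, every agent of $T$ with name $x_{h-1}$ equals $(x_{h-1},x_h,y_h)$.
\item[(I2)] No agent of $T$ has the name $x_j$.
\end{enumerate}
Initially, $T$ is empty and both conditions hold. Suppose that they hold before a stage $s$ with path $z_0,\dots,z_m$, and let $i$ be as in step~2. By Lemma~\ref{lem:chain}, we have $m\geq i$, and each $x_h$ with $h\leq i$ occurs in the path exactly at position $h$. We first show:
\begin{equation}\label{eq:alarm}
\text{if $m=i$ and $s$ fires on $T$, then $\autC$ raises an alarm at $s$.}
\end{equation}
Indeed, $s$ is then a miss. If it is a source, then $q(s)\in\{z_1,\dots,z_m\}=\{x_1,\dots,x_i\}$. Otherwise, it is passed by an agent of $T$ with name $z_m=x_i$. In this case, (I2) gives $i<j$, and (I1) gives $q(s)=y_{i+1}$. Either way, the query is on the stack, which proves~\eqref{eq:alarm}.

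Now suppose that no alarm is raised at $s$. We make two observations about $T[s]$.

First, if $s$ contributes its agent to $T[s]$, then $m\geq i+1$ by~\eqref{eq:alarm}. The name of this agent is $z_{m-1}$. Since $m-1\geq i$, this name is none of $x_0,\dots,x_{i-1}$, and it is $x_i$ only if $m=i+1$. In particular, (I1) continues to hold for $1\leq h\leq i$.

Second, no agent of $T$ with name $x_i$ waits at $s$. If $i=j$, there is no such agent by (I2). If $i<j$, such an agent equals $(x_i,x_{i+1},y_{i+1})$ by (I1), and $s$ does not respect $(x_i,x_{i+1})$ by the maximality of $i$.

If $m\neq i+1$, then the new stack has $i$ entries. By the two observations, $T[s]$ has no agent with name $x_i$, which is (I2).

If $m=i+1$, then the new stack has the additional entry $(z_m,t(s))$. By the two observations, the only possible agent of $T[s]$ with name $x_i$ is $(x_i,z_m,t(s))$. This is (I1) for $h=i+1$. For (I2), we have to exclude agents with name $z_m$. The name of a waiting agent occurs exactly once in the path and is followed by another name, so it is not $z_m$. The agent of $s$ has the name $x_i$, which occurs only at position $i=m-1$, so this name is not $z_m$ either. Hence, the invariant is preserved.

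\paragraph*{Correctness.}
Let $w\in L_\sys$, and suppose that no alarm is raised before its last stage. Then the invariant holds before this stage, which fires and has level $m=0$. As $i\leq m$, we get $i=m$. By~\eqref{eq:alarm}, $\autC$ raises an alarm and accepts $w$.
\end{proof}

The two bounds together give our main result.

\begin{theorem}\label{thm:main}
$\SEP$ is $\Sigma^0_1$-complete with respect to many-one reductions. Hardness holds even if $L(\autA)$ and $L(\autB)$ are disjoint, $\autA$ is an unambiguous automaton with three registers, and $\autB$ is a fixed unambiguous automaton with one register.
\end{theorem}
\begin{proof}
For the upper bound, enumerate all deterministic automata $\autC$. For each of them, test whether $L(\autA)\setminus L(\autC)$ and $L(\autB)\cap L(\autC)$ are both empty. These tests are effective, as recalled in Section~\ref{sec:prelims}.

For the lower bound, let $M$ be a Turing machine and let $\sys$ be the system of Proposition~\ref{prop:systems}. Let $\autA$ and $\autB$ be the automata for $L_\sys$ and $\Lhit$ from Lemma~\ref{lem:automata}. If $M$ halts, then $\ell(\sys)$ is finite and Lemma~\ref{lem:upper} provides a separator. Otherwise, $\ell(\sys)=\infty$, and Lemma~\ref{lem:lower} excludes separators with $k$ registers for every $k$.
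\end{proof}

\begin{corollary}\label{cor:bound}
There is no computable function $f$ such that all separable pairs $(\autA,\autB)$ have a deterministic separator with at most $f(\autA,\autB)$ registers. This remains true for the restricted pairs of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Suppose that $f$ exists, and let $(\autA,\autB)$ be obtained from $M$ as above. If $M$ halts, then Lemma~\ref{lem:lower} gives $\ell(\sys)\leq 2f(\autA,\autB)$. So we could decide whether $M$ halts by simulating it for this many steps.
\end{proof}

\section{Extensions}\label{sec:extensions}

One might hope to regain decidability by admitting more powerful separators. We consider two ways of doing so: the separator may test further relations on the data, and it may have unbounded memory for information other than data, such as counters or a work tape. Neither helps.

Equip $\D$ with arbitrary relations. Call the resulting structure \emph{flexible} if, for every finite $F\subseteq\D$ and every $y\in\D\setminus F$, some automorphism fixes $F$ pointwise and moves $y$. The pure set, the ordered rationals $(\mathbb{Q},<)$, and the countable random graph are flexible.

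A \emph{device with $k$ registers} over this structure has a possibly infinite set $Q$ of states, an initial state, and a set of final states. It has a deterministic transition function on the configurations $Q\times(\D\cup\{\bot\})^k$ that satisfies~\eqref{eq:equivariance} for all automorphisms $\pi$, which act trivially on $Q$. It starts with empty registers and accepts by final state. Deterministic register automata whose guards use the relations of the structure are special cases.

\begin{theorem}\label{thm:extensions}
Let $\D$ be a flexible structure. Let $\mathfrak{C}$ be a class of devices over $\D$, each with finitely many registers, that includes all deterministic register automata with equality tests. Then it is $\Sigma^0_1$-hard to decide whether two given register automata are separated by a member of $\mathfrak{C}$. This holds under the restrictions on the input stated in Theorem~\ref{thm:main}.
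\end{theorem}
\begin{proof}
We use the same reduction. If $M$ halts, then the separator of Lemma~\ref{lem:upper} belongs to $\mathfrak{C}$. For the converse, observe that the proof of Lemma~\ref{lem:forget} never uses that the set of states is finite. It only needs a map $\pi$ satisfying~\eqref{eq:equivariance} that moves $y$ and fixes a finite set not containing $y$. Flexibility provides such an automorphism, so the lemma holds for devices. The proof of Lemma~\ref{lem:lower} uses only this lemma and determinism. Hence, no device separates $L_\sys$ from $\Lhit$ if $M$ does not halt.
\end{proof}

\section{Conclusions}

We have shown that deterministic separability of register automata is $\Sigma^0_1$-complete. Thus, the bound on the number of registers in the known decidability result cannot be dropped, and it cannot be computed from the input either. The proof treats the runs on a common input as a synchronous team. Although every single run is existential, a word can overwhelm the memory of a separator only by keeping many runs alive together, and these runs jointly enforce a universal condition.

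\subsection{Future Work on the Input Automata}

Our agents use their three registers for separate purposes. Two of them keep a pair of names adjacent, and the third distinguishes agents that check the same pair. We do not see how to merge these roles. Is $\SEP$ decidable for automata with two registers?

\subsection{Future Work on the Separators}

Theorem~\ref{thm:extensions} concerns deterministic separators only. Our reduction says nothing about separation by unambiguous register automata, since both of its languages are themselves unambiguous. It would be interesting to know whether teams of runs also yield lower bounds for that problem.

\begin{thebibliography}{99}

\bibitem{BLP10}
M.~Benedikt, C.~Ley, and G.~Puppis.
What you must remember when processing data words.
In \emph{Proc.\ AMW}, 2010.

\bibitem{BKM21}
M.~Boja\'nczyk, B.~Klin, and J.~Moerman.
Orbit-finite-dimensional vector spaces and weighted register automata.
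In \emph{Proc.\ LICS}, 2021.

\bibitem{CLP20}
L.~Clemente, S.~Lasota, and R.~Pi\'orkowski.
Timed games and deterministic separability.
In \emph{Proc.\ ICALP}, LIPIcs, article 121, 2020. arXiv:2004.12868.

\bibitem{CLP22}
L.~Clemente, S.~Lasota, and R.~Pi\'orkowski.
Determinisability of register and timed automata.
\emph{Logical Methods in Computer Science}, 18(2):9:1--9:37, 2022.

\bibitem{GDPT13}
R.~Grigore, D.~Distefano, R.~L. Petersen, and N.~Tzevelekos.
Runtime verification based on register automata.
In \emph{Proc.\ TACAS}, 2013.

\bibitem{KF94}
M.~Kaminski and N.~Francez.
Finite-memory automata.
\emph{Theoretical Computer Science}, 134(2):329--363, 1994.

\bibitem{KLT21}
B.~Klin, S.~Lasota, and S.~Toru\'nczyk.
Nondeterministic and co-nondeterministic implies deterministic, for data languages.
In \emph{Proc.\ FoSSaCS}, 2021.

\bibitem{KMVZ24}
A.~Krebs, A.~Meier, J.~Virtema, and M.~Zimmermann.
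Synchronous team semantics for temporal logics.
arXiv preprint, September 2024.

\bibitem{LLPP26}
S.~Lasota, M.~Lehaut, J.~Parreaux, and R.~Pi\'orkowski.
One-clock synthesis problems.
In \emph{Proc.\ STACS}, LIPIcs 364, article 64, 2026. arXiv:2601.04902.

\bibitem{MQ19}
A.~Mottet and K.~Quaas.
The containment problem for unambiguous register automata.
In \emph{Proc.\ STACS}, 2019.

\bibitem{NSV04}
F.~Neven, T.~Schwentick, and V.~Vianu.
Finite state machines for strings over infinite alphabets.
\emph{ACM Transactions on Computational Logic}, 5(3):403--435, 2004.

\bibitem{Pio22}
R.~Pi\'orkowski.
\emph{Simplification Problems for Infinite-State Systems}.
PhD thesis, University of Warsaw, 2022.

\end{thebibliography}

\end{document}
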